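\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\epsilon}
\newcommand{\kubo}[2]{\langle\!\langle #1;#2\rangle\!\rangle}

\title{Exchange and Correlation in the Emittance\\ of Mesoscopic Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low-frequency admittance of a multi-terminal conductor at zero temperature is derived from the many-electron Hamiltonian without a mean-field approximation. For a sample which is a local Fermi liquid, the emittance is given exactly in terms of the many-body scattering matrix, the two-particle vertex at the Fermi energy, and static response coefficients. The Fermi-liquid property is proved for a finite range of interaction strengths. The result is current conserving, gauge invariant and reciprocal. It has consequences which the Hartree theory misses. With at most three channels, the vertex can be eliminated in favor of the scattering matrix. Under antisymmetric bias, a spin-polarized single-channel conductor turns from capacitive to inductive exactly at transmission one half.
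\end{abstract}

\section{Introduction}

A voltage which oscillates at one contact of a phase-coherent sample drives currents at all the others, including those of nearby gates. We determine how these currents are shared when exchange and correlation are kept in full. The arrangement to keep in mind is that of B\"uttiker \cite{source}: a conductor with contacts 2 and 3, possibly a ring enclosing a flux $\Phi$, and a gate with contact 1. Our general result holds for any number of contacts and channels.

At low frequency the admittance $G_{kl}=\delta I_k/\delta V_l$ has the form
\begin{equation}
G_{kl}(\omega)=G_{kl}(0)-i\omega E_{kl}+o(\omega).
\label{expansion}
\end{equation}
In the Hartree approximation the emittance $E_{kl}$ is \cite{source,B93}
\begin{equation}
E^{H}_{kl}=e^2D_{kl}-e^2\int d^3r\,d^3r'\,
\frac{dn(k,{\bf r})}{dE}\,v_s({\bf r},{\bf r}')\,\frac{dn({\bf r}',l)}{dE}.
\label{hartree}
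\end{equation}
Here the screened interaction $v_s$ couples the emissivity into contact $k$ to the injectivity of contact $l$. The partial densities of states
\begin{equation}
D_{kl}=\frac1{2\pi}\,{\rm Im}\Tr\Big[s_{kl}^\dagger\frac{ds_{kl}}{dE}\Big]
\label{pdos}
\end{equation}
are formed with the blocks $s_{kl}$ of the scattering matrix. Reference \cite{source} leaves the inclusion of exchange and correlation as an open task.

The mean-field theory has been developed for finite frequencies \cite{BPT,WWG}, and it can accommodate a density-functional potential \cite{BC}. Beyond mean field, several parts of the problem are understood. Oguri showed that the vertex corrections to the dc conductance vanish in a Fermi liquid at zero temperature \cite{Oguri}. There is a Fermi-liquid theory of the capacitor with a single reservoir \cite{MLH,FM}, and there are formulas for the charge pumped out of an interacting dot \cite{pump}. For an Anderson impurity, the ac conductance has been related to the spectral function \cite{Sindel}. Clean wires can be treated by the scattering of density waves \cite{Safi}. For a general dot, Kubala and Marquardt expressed the ac conductance through a four-leg correlation function \cite{KM}, which remains to be evaluated at all frequencies of its legs. To our knowledge, an exact counterpart of Eq.~(\ref{hartree}) for a general conductor has not been given.

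That counterpart is Eq.~(\ref{main}) below. In it the scattering matrix is the exact elastic amplitude, and $v_s$ is replaced by the full vertex of four electrons at the Fermi energy. The derivation assumes the regularity of the self-energy and the vertex which defines a local Fermi liquid, and places no other restriction on the strength of the interaction. In Sec.~\ref{sec:conv} we prove this regularity for all interactions below a non-zero threshold, provided that no bound state lies at the Fermi energy. In that range our results are unconditional.

The exact vertex is antisymmetric, whereas the Hartree vertex is not. This changes the predictions qualitatively. Let the conductor have one spin-polarized channel at each end, with transmission probability $T$, and let all field lines which leave it end on the gate. Write $C=E_{11}$ for the gate capacitance and $D=\sum_{k,l=2,3}D_{kl}$. We find for the emittance under antisymmetric bias
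\begin{equation}
E_a\equiv\tfrac14(E_{22}+E_{33}-E_{23}-E_{32})=\tfrac14(1-2T)(2e^2D-C),
\label{law}
\end{equation}
and we show that $2e^2D>C$ if $T>0$. The response is therefore capacitive for $0<T<1/2$ and inductive for $T>1/2$, whatever the geometry, the disorder and the flux. In the Hartree theory the position of this crossover depends on the electrostatics \cite{CB}. We also find that the flux-odd part of the capacitance $E_{12}$ is given by a difference of exact delay times, with no separate screening term.

\section{Conservation Laws in the Many-Electron Problem}

We put $\hbar=e=1$ and measure energies from the Fermi level. The sample has finitely many orbitals, spin included, whose annihilation operators form a column $d$. It may comprise the conductor, the gates and the screening regions of the contacts. The leads carry $N$ channels in total, with linear dispersion and unit velocity. We unfold them, so that $x<0$ is the incoming and $x>0$ the outgoing part. The Hamiltonian is
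\begin{equation}
H=d^\dagger hd+\lambda U+\int dx\,\psi^\dagger(-i\partial_x)\psi
+d^\dagger W\psi(0)+\psi^\dagger(0)W^\dagger d,
\label{H}
\end{equation}
with $\psi(0)=[\psi(0^+)+\psi(0^-)]/2$. The interaction $U$ is any Hermitian, normal-ordered, number-conserving polynomial in $d$ and $d^\dagger$. A diagonal projector $P_k$ selects the $N_k$ channels of contact $k$. For an $N\times N$ matrix $X$ we write $J_X(x)=\,:\!\psi^\dagger(x)X\psi(x)\!:$.

Field lines which leave the sample end on ideal metallic electrodes, one for each contact. A metallic gate or an enclosure counts as a contact with $N_k=0$. Following Shockley and Ramo \cite{SR}, let $\phi_k$ be the matrix of the potential created in the empty sample by a unit voltage on electrode $k$. Let $C^0_{kl}$ be the symmetric geometrical capacitance matrix of the electrodes. Then
\begin{equation}
\sum_kP_k=1,\qquad \sum_k\phi_k=1,\qquad \sum_kC^0_{kl}=0 .
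\label{partition}
\end{equation}
The applied voltages add
\begin{equation}
\delta H=\sum_lV_l(t)\Big[\int dx\,J_{P_l}(x)+d^\dagger\phi_ld\Big]
\label{dH}
\end{equation}
to the Hamiltonian. The current supplied to contact $k$ is the particle current into the sample plus the rate of change of the charge on the electrode,
\begin{equation}
I_k=J_{P_k}(0^-)-J_{P_k}(0^+)+\frac{d}{dt}\Big[\sum_lC^0_{kl}V_l-d^\dagger\phi_kd\Big].
\label{current}
\end{equation}
The particle currents add up to the time derivative of $d^\dagger d$, so that $\sum_kI_k=0$. A common voltage couples only to the total particle number and has no effect. Hence $\sum_kG_{kl}=\sum_lG_{kl}=0$ at every frequency.

We work at $\omega=i\nu$ with $\nu>0$, that is, with voltages which grow as $e^{\nu t}$. At inverse temperature $\beta$ we take $\nu$ to be a bosonic Matsubara frequency. The limit $\beta\to\infty$ is taken before $\nu\to0$, and Eq.~(\ref{expansion}) will be established in the form $G(i\nu)=G(0)+\nu E+o(\nu)$. A passive admittance is analytic and of Smirnov class in the upper half plane. An expansion of it along the real axis must therefore have the same coefficients.

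\section{Vertex Function and Scattering States}

Let $\Gamma=WW^\dagger$. The free and the full Matsubara Green's functions of the sample are given by
\begin{equation}
g(\ep)^{-1}=i\ep-h+\tfrac i2\Gamma\sgn\ep,\qquad
\cG(\ep)^{-1}=g(\ep)^{-1}-\Sigma(\ep),
\end{equation}
and $\Sigma(-\ep)=\Sigma(\ep)^\dagger$. The vertex $F_{ab,a'b'}(\ep_1,\ep_2;\ep_1',\ep_2')$ is the connected two-particle function with its four full legs removed. It is antisymmetric under exchange of its first two arguments, orbital and frequency together, and likewise of its last two. We regard it as a map on matrices,
\[
F_{\ep\ep'\nu}[A]_{aa'}=\sum_{bb'}F_{ab,a'b'}(\ep,\ep'-\nu;\ep-\nu,\ep')A_{b'b}.
\]
Its sign and normalization are fixed by the exact response formula. A small one-body perturbation $X(\ep)$, which takes an electron from frequency $\ep-\nu$ to $\ep$, changes the Green's function by
\begin{align}
\delta\cG(\ep,\ep-\nu)&=\cG(\ep)\Lambda_{\ep\nu}[X]\,\cG(\ep-\nu),\label{dG}\\
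\Lambda_{\ep\nu}[X]&=X(\ep)+\frac1\beta\sum_{\ep'}
F_{\ep\ep'\nu}\big[\cG(\ep')X(\ep')\cG(\ep'-\nu)\big].\label{Lambda}
\end{align}
Exchanging both pairs of arguments gives
\begin{equation}
\Tr BF_{\ep\ep'0}[A]=\Tr AF_{\ep'\ep0}[B].
\label{Fsym}
\end{equation}

We call the sample a \emph{local Fermi liquid} if it has the following two properties.
\begin{enumerate}
\item[(i)] For large $\beta$, $\Sigma$ and $F$ are bounded independently of $\beta$ and of the frequencies. As $\beta\to\infty$ they converge to continuous functions, uniformly on bounded sets of frequencies.
\item[(ii)] The limiting matrix $h+\Sigma(0)-i\Gamma/2$ is invertible, so that no quasiparticle is bound at the Fermi energy.
\end{enumerate}
These are assumed until Sec.~\ref{sec:conv}. The spectral representation gives $\|\cG(\ep)\|\le1/|\ep|$. Together with (i) and (ii) this implies
\begin{equation}
\|\cG(\ep)\|\le K/(1+|\ep|)
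\label{decay}
\end{equation}
at low temperature. Here and below $K$ denotes a constant which does not depend on $\beta$. The limiting $\cG$ is continuous except at zero, where it has one-sided limits $\cG_+$ and $\cG_-=\cG_+^\dagger$. By dominated convergence, the sums $\beta^{-1}\sum_{\ep}$ below become integrals $\int d\ep/2\pi$, and $\nu$ can be sent to zero under the integral.

We need a Ward identity of the type found by Yamada, Yosida and Yoshimori \cite{YY}. The substitution $d\to e^{\theta(\tau)}d$, $\bar d\to e^{-\theta(\tau)}\bar d$ leaves the interaction unchanged. Replacing $g^{-1}$ by $e^{-\theta}g^{-1}e^{\theta}$ therefore replaces $\cG^{-1}$ by $e^{-\theta}\cG^{-1}e^{\theta}$. To first order in $\theta\propto e^{-i\nu\tau}$ this reads
\begin{equation}
\cG(\ep)^{-1}-\cG(\ep-\nu)^{-1}=\Lambda_{\ep\nu}\big[\,i\nu+i\Gamma\,1_{(0,\nu)}\big],
\label{ward}
\end{equation}
where $1_{(0,\nu)}$ is the indicator function of the frequency window. We let $\beta\to\infty$ and divide by $i\nu$. As $\nu\to0$, the right side converges, locally uniformly in $\ep$, to a continuous function. Thus $\Sigma$ is continuously differentiable. With $E=i\ep$, its derivative at zero obeys
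\begin{equation}
1-\partial_E\Sigma=\Lambda_{00}[1]+F_{000}\big[\cG_+\Gamma\cG_-/2\pi\big].
\label{ward0}
\end{equation}

The exact elastic scattering matrix at energy $i\ep$, $\ep>0$, is $S(i\ep)=1-iW^\dagger\cG(\ep)W$. Let $S$ be its limit at the Fermi energy. Since $\Sigma(0)$ is Hermitian, we have $\cG_+-\cG_-=-i\cG_+\Gamma\cG_-$. It follows that $S$ is unitary and that $\cG_-W=\cG_+WS^\dagger$. The columns of $\Psi=\cG_+W/\sqrt{2\pi}$ are the scattering states. With the notation $\tilde Y=S^\dagger YS$,
\begin{equation}
\cG_+WXW^\dagger\cG_-=2\pi\,\Psi X\Psi^\dagger,\qquad
\cG_-WYW^\dagger\cG_+=2\pi\,\Psi\tilde Y\Psi^\dagger .
\label{inj}
\end{equation}
The injectivity of contact $l$ is the diagonal of $\Psi P_l\Psi^\dagger$, and the emissivity into contact $k$ is the diagonal of $\Psi\tilde P_k\Psi^\dagger$. Differentiation of $S(i\ep)$ gives
\begin{equation}
S(i\ep)=S(1-2\pi\ep Q)+o(\ep),\qquad
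Q=\frac{S^\dagger\partial_ES}{2\pi i}=\Psi^\dagger(1-\partial_E\Sigma)\Psi .
\label{Q}
\end{equation}
The matrix $Q$ is Hermitian, and Eq.~(\ref{pdos}) becomes $D_{kl}=\frac12\Tr\tilde P_k\{Q,P_l\}$.

We now project the vertices on the scattering states. For a channel matrix $X$ and an orbital matrix $\phi$ we define
\begin{equation}
f(X)=\Psi^\dagger F_{000}[\Psi X\Psi^\dagger]\Psi,\qquad
q(\phi)=\Psi^\dagger\Lambda_{00}[\phi]\Psi .
\label{fq}
\end{equation}
In components $f(X)_{aa'}=\sum f_{ab,a'b'}X_{b'b}$, where the indices now label channels. All four frequencies vanish, so $f_{ab,a'b'}$ is antisymmetric in $a,b$ and in $a',b'$. It is a Hermitian matrix on antisymmetric pairs of channels, and plays the role of Landau's interaction function. Equation~(\ref{ward0}) takes the form
\begin{equation}
Q=q(1)+f(1).
\label{wardQ}
\end{equation}

The matrix $q$ describes the effect of a static potential. If (i) holds uniformly and continuously as $h$ is varied, then $\Lambda_{00}[\phi]$ is the derivative of $h+\Sigma(0)$ in the direction $\phi$. In that case $q(\phi)=-S^\dagger\partial_\phi S/2\pi i$.

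\section{Response to Potentials in the Leads}

We begin with the first term of Eq.~(\ref{dH}). By the Kubo formula, a perturbation $Be^{\nu t}$ changes $\langle A\rangle$ by $-\kubo AB e^{\nu t}$, where $\kubo AB=\int_0^\beta d\tau\,e^{i\nu\tau}\langle A(\tau)B\rangle$. The free propagator of a lead, from $x'$ to $x$, is
\begin{equation}
-i\sgn\ep\;\Theta\big(\ep(x-x')\big)\,e^{-\ep(x-x')},
\label{lead}
\end{equation}
with $\Theta$ the step function. A line of positive frequency runs only to the right, and a line of negative frequency only to the left. The leads are quadratic. Their correlation functions therefore follow from those of the sample by attaching such lines through $W$ and $W^\dagger$.

A source $J_X(x')$ emits a line of frequency $\ep$ and absorbs one of frequency $\ep-\nu$. Both can be attached to the sample only if $x'<0$ and $0<\ep<\nu$. The source then acts on the sample as the one-body perturbation
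\begin{equation}
e^{-\nu|x'|}\,WXW^\dagger\,1_{(0,\nu)}(\ep).
\label{source}
\end{equation}
In the same way, a change $\delta\cG$ affects $J_Y(x)$ only if $x>0$, and then
\begin{equation}
\delta\langle J_Y(x)\rangle=e^{-\nu x}\,\frac1\beta\sum_{0<\ep<\nu}
\Tr WYW^\dagger\delta\cG(\ep,\ep-\nu).
\label{detector}
\end{equation}
These two rules give the part of $\kubo{J_Y}{J_X}$ which contains $F$.

The remaining part is minus the frequency sum of a product of two full lead propagators. Between points on the same side of the sample, the full propagator is the free one. For $x'<0<x$ the product is non-zero only in the window, where its factors are $-ie^{-\ep(x-x')}S(i\ep)$ and $ie^{-(\nu-\ep)(x-x')}S(i\nu-i\ep)^\dagger$. For $x<0<x'$ it vanishes. The window contains $\beta\nu/2\pi$ frequencies, and so
\begin{equation}
2\pi\kubo{J_Y(x)}{J_X(x')}=
\begin{cases}
\big[\delta(x-x')-\nu\Theta(x-x')e^{-\nu(x-x')}\big]\Tr YX,& xx'>0,\\
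-\nu e^{-\nu(x-x')}\,t_\nu(Y,X),&x'<0<x,\\
0,&x<0<x'.
\end{cases}
\label{JJ}
\end{equation}
The $\delta$ function is the compressibility of a free channel. If a bar denotes the average of $\ep$ and $\ep'$ over the window, then
\begin{align}
t_\nu(Y,X)={}&\overline{\Tr\,YS(i\ep)XS(i\nu-i\ep)^\dagger}\nonumber\\
&+\frac\nu{2\pi}\,\overline{\Tr\,\cG(\ep-\nu)WYW^\dagger\cG(\ep)\,
F_{\ep\ep'\nu}\big[\cG(\ep')WXW^\dagger\cG(\ep'-\nu)\big]} .
\label{t}
\end{align}
This is the scattering amplitude of a density wave, in the sense of Ref.~\cite{Safi}.

We integrate Eq.~(\ref{JJ}) over $x'$. A uniform unit potential in lead $l$ does not change the incoming densities. The particle current which it drives through contact $k$ is
\begin{equation}
\frac1{2\pi}\big[N_k\delta_{kl}-t_\nu(P_k,P_l)\big].
\label{leadlead}
\end{equation}
Equations (\ref{JJ})--(\ref{leadlead}) hold for any interaction and temperature.

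Every frequency in Eq.~(\ref{t}) is smaller than $\nu$ in magnitude, and the vertex term carries an explicit factor $\nu$. This is why that term is absent from the dc conductance \cite{Oguri}; the method of isolating the window goes back to Shiba \cite{Shiba}. For the same reason, the next order requires only the continuity of $F$. We use Eq.~(\ref{Q}) in the first term and Eq.~(\ref{inj}) in the second. At zero temperature this gives
\begin{equation}
t_\nu(Y,X)=\Tr\tilde YX-2\pi\nu\Tr\tilde Y\cD(X)+o(\nu),\qquad
\cD(X)=\tfrac12\{Q,X\}-f(X).
\label{tlow}
\end{equation}

\section{Response Mediated by the Electrodes}

Three contributions to the current (\ref{current}) remain. The first is the particle current caused by the potential $\phi_l$ inside the sample. By Eqs.~(\ref{dG}), (\ref{detector}) and (\ref{inj}) it is
\begin{equation}
-\delta\langle J_{P_k}(0^+)\rangle=-\nu\Tr\tilde P_k\,q(\phi_l)+o(\nu).
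\label{emit}
\end{equation}
This is the emissivity familiar from adiabatic pumping \cite{BTP,pump}.

The second is the charge induced on electrode $k$ by a potential in lead $l$. Integrated over $x'$, the perturbation (\ref{source}) is $\nu^{-1}WP_lW^\dagger1_{(0,\nu)}$. As $\nu\to0$, Eqs.~(\ref{dG}) and (\ref{Lambda}) give
\begin{align}
\delta\langle d^\dagger\phi_kd\rangle&\to
\Tr\phi_k\Psi P_l\Psi^\dagger+\int\frac{d\ep}{2\pi}
\Tr\cG(\ep)\phi_k\cG(\ep)F_{\ep00}[\Psi P_l\Psi^\dagger]\nonumber\\
&=\Tr q(\phi_k)P_l .
\label{inject}
\end{align}
The last step uses Eq.~(\ref{Fsym}).

The third is the charge induced on electrode $k$ by the potential $\phi_l$. Here $\delta\langle d^\dagger\phi_kd\rangle$ tends to $-\chi(\phi_k,\phi_l)$, where
\begin{equation}
\chi(\phi,\phi')=-\int\frac{d\ep}{2\pi}\Tr\phi\,\cG(\ep)\Lambda_{\ep0}[\phi']\,\cG(\ep)
\label{chi}
\end{equation}
is the static susceptibility of the sample. It is symmetric by Eq.~(\ref{Fsym}).

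The last two responses are related. The perturbation in Eq.~(\ref{ward}) is $i\nu$ times that of a unit potential applied to the sample and to all leads. It produces $\delta\cG=\cG(\ep-\nu)-\cG(\ep)$, whose sum over $\ep$ vanishes. Hence
\begin{equation}
\chi(\phi,1)=\Tr q(\phi).
\label{friedel}
\end{equation}
This is the differential form of the Friedel sum rule \cite{LA}.

\section{The Many-Body Emittance Matrix}

We insert Eqs.~(\ref{leadlead})--(\ref{chi}) into Eq.~(\ref{current}), where the time derivative supplies a factor $\nu$. The term of order zero is the Landauer conductance, $G_{kl}(0)=(N_k\delta_{kl}-T_{kl})/2\pi$, with $T_{kl}=\Tr\tilde P_kP_l$. The term of order $\nu$ is our main result. \emph{For every local Fermi liquid the zero-temperature emittance exists, and}
\begin{equation}
\boxed{\;
\begin{aligned}
E_{kl}={}&D_{kl}-\Tr\tilde P_k\,f(P_l)\\
&+C^0_{kl}+\chi(\phi_k,\phi_l)-\Tr\tilde P_k\,q(\phi_l)-\Tr q(\phi_k)P_l .
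\end{aligned}\;}
\label{main}
\end{equation}
In ordinary units every term except $C^0_{kl}$ is multiplied by $e^2$.

The sum rules provide a check. By Eq.~(\ref{partition}),
\[
\sum_lE_{kl}=\Tr\tilde P_k\big[Q-f(1)-q(1)\big]+\big[\chi(\phi_k,1)-\Tr q(\phi_k)\big].
\]
The brackets vanish by Eqs.~(\ref{wardQ}) and (\ref{friedel}). The column sums vanish in the same way, because $\Tr Yf(X)=\Tr Xf(Y)$.

In Ref.~\cite{source} the sample contains the screening regions of all contacts and gates. In our terms, the only electrode exposed to the field is then a distant enclosure $0$, with $\phi_0=1$. For $k,l\ne0$ the second line of Eq.~(\ref{main}) is absent. In the Hartree approximation $\Sigma$ is a static potential, and $F_{000}[A]$ is the potential $\int d^3r'\,v_s({\bf r},{\bf r}')A({\bf r}',{\bf r}')$. The first line then reduces to Eq.~(\ref{hartree}). The exact formula contains in addition the frequency dependence of the self-energy, through $Q$. It also involves the off-diagonal elements of the injectivity and the emissivity.

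We shall need a positivity property of $\cD$. Let $X$ be Hermitian with $\Tr X^2=1$, and put $Y=SXS^\dagger$. Consider the Hermitian operator
\[
O=\int_{-\infty}^0dx\,e^{\kappa x}J_X(x)+\int_0^\infty dx\,e^{-\kappa x}J_Y(x),\qquad\kappa>0 .
\]
Equation~(\ref{JJ}) gives
\[
2\pi\kubo OO=\frac1{\kappa+\nu}-\frac{\nu\,t_\nu(Y,X)}{(\kappa+\nu)^2}.
\]
By the spectral representation, the left side is a superposition of the functions $E^2/(E^2+\nu^2)$ with non-negative weights. Letting $\kappa\to0$, we see that $(1-t_\nu)/\nu$ is non-negative and does not increase with $\nu$. This remains true at zero temperature, and Eq.~(\ref{tlow}) then yields
\[
2\pi\Tr X\cD(X)=\sup_{\nu>0}\frac{1-t_\nu(Y,X)}{\nu}\ge0 .
\]
As $\nu\to\infty$, Eqs.~(\ref{decay}) and (\ref{t}) show that $t_\nu\to\Tr YX$. This limit is less than one unless $Y=X$. Therefore
\begin{equation}
\Tr X\cD(X)>0\quad\text{for every Hermitian $X$ with }SX\ne XS .
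\label{positive}
\end{equation}

\section{Conductors with Few Channels}
\label{sec:few}

We return to the gated conductor of the Introduction, under the following assumptions. Contacts 2 and 3 have one channel each. These channels do not scatter into those of the gate, so $S$ commutes with $\Pi=P_2+P_3$. The electrodes 2 and 3 are shielded, so that $\phi_k=0$ and $C^0_{kl}=0$ for $k=2,3$. The gate may be an ideal metal, or an interacting conductor with any number of channels. We put $T=T_{23}=T_{32}$.

Two channels form only one antisymmetric pair. On the range of $\Pi$, therefore,
\[
f_{ab,a'b'}=u\,(\delta_{aa'}\delta_{bb'}-\delta_{ab'}\delta_{ba'})
\]
with a single real number $u$. For $X$ and $Y$ supported on this range, $\Tr Yf(X)=u(\Tr X\Tr Y-\Tr XY)$. Equation~(\ref{main}) becomes
\begin{equation}
E_{kl}=D_{kl}-u\,(1-T_{kl}),\qquad k,l=2,3 .
\label{two}
\end{equation}
By the sum rules these four elements add up to $E_{11}=C$. This determines
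\begin{equation}
u=(D-C)/2 .
\label{u}
\end{equation}
The whole $3\times3$ emittance matrix is thus fixed by the scattering matrix of the conductor and one capacitance.

Let $Z=P_2-P_3$. Both $Z$ and $\tilde Z$ are traceless $2\times2$ matrices, and $\Tr Z\tilde Z=2(1-2T)$. It follows that $\{Z,\tilde Z\}=2(1-2T)\Pi$. Since $\Tr Q\Pi=D$, we obtain
\begin{equation}
4E_a=\Tr\tilde Z\cD(Z)=(1-2T)(D+2u),\qquad \Tr Z\cD(Z)=D+2u .
\end{equation}
With Eq.~(\ref{u}), the first relation is Eq.~(\ref{law}). If $T>0$, then $Z$ does not commute with $S$, and Eq.~(\ref{positive}) gives $2D-C=D+2u>0$. \emph{Hence $E_a$ has the sign of $1-2T$.} Here $T$ is the exact transmission probability, the one measured by the dc conductance. The use of the Pauli principle to remove a Fermi-liquid parameter is modeled on the derivation of the Wilson ratio \cite{YY,Noz}.

For comparison, Eq.~(\ref{hartree}) gives at zero magnetic field
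\begin{equation}
4E_a^H=(1-2T)D-\int d^3r\,d^3r'\,\delta n({\bf r})\,v_s({\bf r},{\bf r}')\,\delta n({\bf r}'),
\end{equation}
where $\delta n$ is the difference of the two injectivities. The kernel $v_s$ is positive definite. Unless $\delta n$ vanishes, the Hartree theory thus predicts an inductive response at $T=1/2$, already in first order in the interaction. Exchange and correlation cancel this response completely.

A similar reduction occurs if the whole structure has $N=3$ channels. For a Hermitian $3\times3$ matrix $m$, the operator $m\otimes1+1\otimes m$ on antisymmetric pairs corresponds to
\begin{equation}
f(X)=m\Tr X+\Tr(mX)-\{m,X\},\qquad f(1)=m+\Tr m .
\label{three}
\end{equation}
The second relation shows that $f$ determines $m$. The space of pairs has dimension three, so a count of parameters shows that every $f$ has this form. Put $R=Q-q(1)$. The Ward identity (\ref{wardQ}) then gives $m=R-\frac14\Tr R$.

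Consider three single-channel contacts with shielded electrodes, inside an enclosure with $\phi_0=1$. Define $D'_{kl}=\frac12\Tr\tilde P_k\{R,P_l\}$. Equations (\ref{main}) and (\ref{three}) give
\begin{equation}
E_{kl}=D_{kl}+2D'_{kl}-\sum_n\big(D'_{kn}+D'_{nl}\big)
+\tfrac12(1-T_{kl})\sum_{nn'}D'_{nn'} .
\label{Yjunction}
\end{equation}
By the remark after Eq.~(\ref{wardQ}), $D'_{kl}$ is the expression (\ref{pdos}) with $d/dE$ replaced by $\partial_E+\partial_{V_0}$. The emittance of such a junction is therefore determined by its one-electron scattering amplitudes alone. For $N\ge4$, antisymmetry and Eq.~(\ref{wardQ}) no longer determine $f$.

\section{Symmetry under Reversal of the Flux}

With a suitable choice of bases, reversal of the magnetic field replaces $h$, $W$, $\phi_k$ and the coefficients of $U$ by their complex conjugates. This transposes $\cG$ and $S$, and interchanges the incoming and outgoing arguments of $F$. By Eq.~(\ref{inj}), the matrices $\Psi P_k\Psi^\dagger$ and $\Psi\tilde P_k\Psi^\dagger$ go over into each other's transposes. In Eq.~(\ref{main}) the indices $k$ and $l$ are thereby interchanged, and the last two terms trade places. We recover the Onsager--Casimir relation
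\begin{equation}
E_{kl}(\Phi)=E_{lk}(-\Phi).
\end{equation}
If there is no transmission between contacts, then $\tilde P_k=P_k$. Equation~(\ref{main}) is then symmetric in $k$ and $l$, and every capacitance is even in the flux.

A conductor with two contacts can have gate capacitances which are not even, as predicted in Refs.~\cite{source,B93} and observed in Ref.~\cite{Chen}. For the single-channel conductor of Sec.~\ref{sec:few} we can give the odd part exactly. Subtracting the second row sum from the second column sum gives $E_{12}-E_{21}=E_{23}-E_{32}$. By Eq.~(\ref{two}), $u$ drops out of this difference. With $s_{kl}=|s_{kl}|e^{i\theta_{kl}}$, and in ordinary units,
\begin{equation}
E_{12}(\Phi)-E_{12}(-\Phi)=\frac{e^2T}{2\pi}\,\frac{d}{dE}\big(\theta_{23}-\theta_{32}\big).
\label{odd}
\end{equation}
A measurement of this asymmetry and of the dc conductance thus yields the difference between the delay times of an electron in the two directions. All screening is contained in the exact phases.

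\section{Proof of the Fermi-Liquid Property at Weak Coupling}
\label{sec:conv}

We now establish the following statement. \emph{If $h-i\Gamma/2$ is invertible, there is a $\lambda_0>0$ such that the sample is a local Fermi liquid for $|\lambda|<\lambda_0$.} We first treat single graphs and then sum the series. The second step uses the standard multiscale method for fermions \cite{GK}. All estimates are locally uniform in $h$.

The Taylor coefficients of $\Sigma$ and $F$ in $\lambda$ are finite sums of one-particle irreducible graphs. Their lines obey $\|g(\ep)\|\le w(\ep)\equiv K/(1+|\ep|)$. A line which begins and ends at the same vertex gives a free occupation number. This has a limit as $\beta\to\infty$, and we absorb it in the vertex. Every remaining line $\ell$ belongs to at least one spanning tree of the graph. By irreducibility it is also missing from at least one.

Suppose that $\ell$ is missing from $n_\ell$ of the $n$ spanning trees, and put $p_\ell=n/n_\ell>1$. Then
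\[
\prod_\ell w(\ep_\ell)=\prod_{\rm trees}\Big[\prod_{\ell\notin{\rm tree}}w(\ep_\ell)^{p_\ell}\Big]^{1/n}.
\]
The frequencies of the lines outside any spanning tree are independent loop variables. H\"older's inequality therefore bounds the graph by $K\prod_\ell\|w\|_{p_\ell}$, uniformly in $\beta$ and in the external frequencies. It also shows that the region where some $|\ep_\ell|$ is large contributes uniformly little. In the remaining region we have a Riemann sum of a bounded function, which is continuous off the hyperplanes $\ep_\ell=0$. Each $\ep_\ell$ depends on a loop variable, so these hyperplanes have measure zero for all external frequencies. Hence every Taylor coefficient has property (i).

It remains to show that $\Sigma$ and $F$ are analytic and bounded by $K|\lambda|$ in a complex disk, uniformly in $\beta$ and in the frequencies. Cauchy's estimate then makes the series uniformly convergent in a smaller disk, which proves (i). Property (ii) follows because $\Sigma$ is small.

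Consider an even Grassmann functional $V$, with antisymmetric kernels $V_m$ which are invariant under time translation. Let $|V_m|$ be the integral of the modulus of $V_m$ over all arguments but one, maximized over that one. Put $\|V\|_r=\sum_{m\ge2}r^m|V_m|$. For two-point kernels, $|\cdot|$ is submultiplicative and bounds the matrix norm at each frequency. For a propagator $B$, with $\langle\xi\bar\xi\rangle=-B$, define
\[
\cR_B(V)(\eta)=-\ln\int d\mu_B(\xi)\,e^{-V(\xi+\eta)},
\]
with the constant term omitted. Then $\cR_{B+B'}=\cR_{B'}\circ\cR_B$. This identity and those below hold as power series in $\lambda$, and our bounds establish their convergence.

One says that $B$ has determinant bound $\delta$ if $|\det[(e_i,e'_j)B(z_i,z'_j)]|\le\delta^{2n}$ for all such $n\times n$ determinants. Here $e_i,e'_j$ are arbitrary unit vectors, and $z_i,z'_j$ are arbitrary pairs of a time and an orbital. Determinant bounds add when propagators are added. Gram's inequality allows $\delta^2=\beta^{-1}\sum_\ep\|B(\ep)\|$. Every free thermal propagator, and so $g$, has a determinant bound independent of $\beta$ \cite{PS,BP}.

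We use the tree bound of Refs.~\cite{SW,PS}. There is a numerical constant $c$ with the following property. If
\[
y\equiv c\,|B|\,\delta^{-2}\|V\|_{r+3\delta}\le\tfrac12,
\]
then $\cR_B(V)$ is analytic in $V$, and it differs from its linear part $L_BV$ by
\begin{equation}
\|\cR_B(V)-L_BV\|_r\le2y\,\|V\|_{r+3\delta}.
\label{tree}
\end{equation}
In $L_BV$, the kernel $V_m$ contributes at most $\binom mn\delta^{m-n}|V_m|$ to the kernel of degree $n$.

Let $0\le\zeta\le1$ be smooth, equal to one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. For $j\ge0$ put
\[
b_j=100^{-j},\qquad\zeta_j(\ep)=\zeta(\ep/b_j),\qquad g_j=(\zeta_j-\zeta_{j+1})g .
\]
The support of $g_j$ avoids the jump of $g$. Two integrations by parts bound the Fourier integral of $g_j$ by $Kb_j(1+b_j|\tau|)^{-2}$. The kernel at finite $\beta$ is the antiperiodic sum of translates of this integral. Hence there is a constant $a$, independent of $j$ and $\beta$, with $|g_j|\le a$ and $\|g(\ep)\|\le a$.

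Similarly, the Fourier integral of $(1-\zeta_0)g$ is bounded and of order $\tau^{-2}$. This propagator has a uniform determinant bound, because $g$ and $\zeta_0g$ do. Equation~(\ref{tree}) therefore applies to it for small $\lambda$, and
\[
\cR_{(1-\zeta_0)g}(\lambda U)=\bar\eta\sigma_{-1}\eta+U_0 .
\]
Here $U_0$ has degree at least four. Both $|\sigma_{-1}|$ and $\|U_0\|_r$, for any fixed $r$, are at most $K|\lambda|$.

At each step we move the quadratic part into the propagator. Let $A_j[s]=(1-\zeta_jgs)^{-1}\zeta_jg$. Completing the square gives, with $A=A_j[s]$,
\begin{align}
\cR_A(\bar\eta\sigma\eta+V)(\bar\eta,\eta)={}&\bar\eta\,\sigma(1-A\sigma)^{-1}\eta\nonumber\\
&+\cR_{A_j[s+\sigma]}(V)\big(\bar\eta(1-\sigma A)^{-1},(1-A\sigma)^{-1}\eta\big).
\label{square}
\end{align}
Suppose that we have arrived at $\cR_{A_j[s_j]}(U_j)$, where $s_j=\sum_{i<j}\sigma_i$. We integrate out the slice
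\[
B_j=A_j[s_j]-A_{j+1}[s_j]=\big[1-(g_j+g_{j+1})s_j\big]^{-1}g_j\big[1-s_jg_{j+1}\big]^{-1}.
\]
The second form holds because $\zeta_{j+2}$ vanishes on the support of $g_j$. We write $\cR_{B_j}(U_j)=\bar\eta\sigma_j\eta+U_{j+1}$, with $U_{j+1}$ of degree at least four, and apply Eq.~(\ref{square}) again.

As long as $|s_j|\le1/(4a)$, we have $|B_j|\le4a$. There are at most $2\beta b_j/\pi$ fermionic frequencies with $|\ep|\le b_j$. Thus $B_j$ has determinant bound $\delta_j=(4ab_j)^{1/2}$. Put
\[
r_j=10\,\delta_j,\qquad v_j=r_j^{-4}\|U_j\|_{r_j},
\]
so that $r_{j+1}+3\delta_j\le r_j$ and $r_{j+1}+\delta_j=r_j/5$. The linear part does not increase $v_j$, since for $m\ge4$
\[
\sum_{n\ge4}\binom mn r_{j+1}^{n-4}\delta_j^{m-n}
\le\binom m4\Big(\frac{r_j}5\Big)^{m-4}\le r_j^{m-4}.
\]
In Eq.~(\ref{tree}) we have $y\le Kb_jv_j$. Consequently
\begin{equation}
v_{j+1}\le v_j+Kb_jv_j^2,\qquad|\sigma_j|\le Kb_jv_j ,
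\label{flow}
\end{equation}
with $K$ independent of $j$. The $b_j$ are summable. For small $\lambda$, induction gives $v_j\le2v_0\le K|\lambda|$ and $\sum_j|\sigma_j|\le K|\lambda|$. In particular, the conditions on $s_j$ and $y$ hold at every step.

The iteration stops when $b_j<\pi/\beta$, for then $A_j=0$. The external legs have by then acquired the factors in Eq.~(\ref{square}). At each frequency their product is bounded by $\prod_j(1-2a|\sigma_j|)^{-1}\le K$. Thus the two-leg and four-leg kernels $w_2$ and $w_4$ of $\cR_g(\lambda U)$ are analytic in $\lambda$, and bounded by $K|\lambda|$ at all frequencies. They are the connected functions with free legs removed. In particular $\cG=g+gw_2g$, so that $\Sigma=w_2(1+gw_2)^{-1}$. Up to a numerical factor, $F$ is $w_4$ with its legs multiplied by $(1+gw_2)^{-1}$ or $(1+w_2g)^{-1}$. Both $\Sigma$ and $F$ therefore obey the required bound. This completes the proof.

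\section{Discussion}

The division of the emittance into a partial density of states and an interaction between injected and emitted carriers survives beyond mean field. For it to be exact, the scattering matrix must be that of the many-electron system, and the screened potential must be replaced by the antisymmetric vertex. With few channels the antisymmetry is a strong constraint. It leads to Eqs.~(\ref{law}), (\ref{Yjunction}) and (\ref{odd}), none of which requires the solution of a Poisson equation.

The results have definite limits. They concern leads with linear dispersion, and temperatures and frequencies below all energy scales of the sample. The threshold $\lambda_0$ depends on the sample, and we have not estimated it. Above the threshold the Fermi-liquid property is an assumption, as it is in the dc theory \cite{Oguri}. It excludes, for instance, an overscreened Kondo impurity. The crossover at $T=1/2$ is derived for a single channel with shielded reservoirs. If both spin directions propagate, or if the field reaches wide contacts, the general formula (\ref{main}) must be used.

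A gated spin-polarized channel with a tunable barrier would provide a direct test. The dc conductance gives $T$, and the out-of-phase part of $I_2-I_3$ under antisymmetric bias gives $E_a$. The latter should change sign at a conductance of $e^2/2h$, however the gate capacitance is varied.

\end{document}
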